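\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Err}{\mathcal E}

\title{A Short Proof of the Heavy-Traffic Limits for Many-Server Queues\\
with Perfectly Correlated Service and Patience Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Yu and Perry for the
many-server queue under square-root staffing in which each customer's patience
is proportional to his exponential service requirement. These are a
Halfin--Whitt diffusion limit, a lower-order fluid (LOF) limit at the scale
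$n^{3/4}$, and the corresponding limits for the stationary distributions. We
allow the same general initial conditions. The proof follows the conditional
expected workload, which satisfies an exact balance equation. That equation
leads to a one-dimensional integral equation with a nonincreasing drift, and a
single estimate of its error term gives both process limits. We also show that,
at critical load, the diffusion-scaled stationary distributions escape to
infinity for every abandonment rate.
\end{abstract}

\section{Introduction}\label{secIntro}

Customers who need more service are often willing to wait longer for it.
Abandonment then removes mostly short jobs, and it relieves a congested system
less than a model with independent service and patience times would predict.
Yu and Perry \cite{YP} quantified this effect for a system with $n$ agents and
arrival rate $n-\beta\sqrt n+o(\sqrt n)$, in which a customer with a
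unit-mean exponential service requirement $S$ has patience $S/\theta$. They
proved that abandonment disappears from the diffusion limit. They also proved
that, when $\beta<0$, the queue settles at order $n^{3/4}$, over times of order
$n^{1/4}$.

The difficulty is that the number of customers in the system is not Markov,
because a customer who has waited $w$ time units needs on average
$1+\theta w$ units of service. Waiting thus raises the abandonment rate and
lowers the service-completion rate, and the two effects cancel to first order.
The proof in \cite{YP} expands each effect separately, accurately enough to
recover the second-order term that survives. In this paper we work with a
quantity in which the cancellation is exact.

{\em The Idea of the Proof.}
Weight each customer by his conditional expected remaining service
requirement. A customer who has been waiting for $\ell$ time units has weight
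$1+\theta\ell$. This weight grows at rate $\theta$, and it is lost through
abandonment at hazard rate $\theta$, so its drift is
\[
\theta-\theta(1+\theta\ell)=-\theta^2\ell .
\]
The waiting times in a queue of length $Q$ are close to
$1/n,2/n,\dots,Q/n$, so the queue contributes a drift of about
$-\theta^2Q^2/(2n)$. This is negligible when $Q$ is of order $\sqrt n$, and it
balances the excess load $-\beta\sqrt n$ when $Q$ is of order $n^{3/4}$. Idle
agents contribute a drift equal to their number. The total drift is
nonincreasing in the number of customers, and integral equations with such a
drift are stable under perturbations, with a constant that does not depend on
the drift.

{\em Implications.}
The process limits now rest on an identity (Section~\ref{secRep}), an
elementary comparison (Lemma~\ref{LemMono}), and one second-moment estimate
that serves both scalings (Proposition~\ref{PropMain}). Several parts of the
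proof in \cite{YP} are no longer needed: the two-parameter (sub)martingales
and their sixth moments, the approximation of the number of customers in the
first phase of service, the coupling that bounds the queue, the
$C$-tightness argument, and the Skorokhod problem that identifies the LOF
limit. No result of \cite{YP} is used. The same identity gives the stationary
limits, including the case $\beta=0$, $\theta\ge1$, which is not covered by
\cite[Proposition~3.1]{YP}.

\subsection{Background and Related Literature}

The diffusion limit for the $M/M/n$ (Erlang-C) queue under square-root staffing
is due to Halfin and Whitt \cite{HW}. With unit service rate, it solves
\begin{equation}\label{HWdiff}
\wh X_C(t)=X_0-\beta t+\int_0^t \wh X_C(s)^-\,ds+\sqrt2\,B(t),
\end{equation}
where $B$ is a standard Brownian motion independent of $X_0$. For $\beta>0$
this diffusion has a unique stationary distribution; we write
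$\wh X_C(\infty)$ for a random variable with that distribution. Garnett,
Mandelbaum and Reiman \cite{GMR} showed that independent exponential patience
times add the term $-\theta x^+$ to the drift.

A stationary fluid model for dependent service and patience times was proposed
in \cite{WBP}, and fluid limits for partial-service queues with correlated
times appear in \cite{GPF}. The recent preprint \cite{SFDE} obtains an
infinite-delay limit under positive dependence. Its literature review, the only
part of it that we have seen, records \cite{YP} as the sole earlier source of
limit theorems for dependent times under square-root staffing. We know of no
proof of the theorems below other than that of \cite{YP}, whose results we cite
by their numbers in the arXiv version.

The model, the two-phase description of service, the scalings, the initial
conditions and the limits all come from \cite{YP}. That paper also uses an
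infinite-server bound for stability and, in steady state, a workload balance,
Little's law and a comparison with the Erlang-C queue. Our
identity~\eqref{Balance} is a pathwise counterpart of that balance, and
Sections~\ref{secStab} and~\ref{secStatProofs} adapt those arguments. The
other tools are classical. Passing to a workload in order to cancel fast terms
is a standard device in state-space collapse \cite{Reiman}, and the martingale
method and localization are reviewed in \cite{PTW}. Lemma~\ref{LemMono} is a
folklore analogue of the Lipschitz bound for the reflection map
\cite[\S13.5]{Whitt}. What is new here is their combination, which avoids
the separate expansions.

\subsection{Notation}

Let $D$ be the space of right-continuous real functions on $[0,\infty)$ with
left limits, with the $J_1$ topology. Let $\Ra$ denote convergence in
distribution, and let $\eta(t):=t$. We write $\|x\|_t:=\sup_{s\le t}|x(s)|$,
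$x^+:=x\vee0$ and $x^-:=(-x)\vee0$. For random variables, $\xi^n=O_P(c_n)$
means that $\{\xi^n/c_n\}$ is tight, and $\xi^n=o_P(c_n)$ means that
$\xi^n/c_n\Ra0$. For processes, the same symbols refer to $\|\xi^n\|_T$, for
every $T$.

We use two standard facts about locally square-integrable martingales that
start at $0$. The first is Lenglart's inequality \cite[Lemma~I.3.30]{JS}: for a
bounded stopping time $\sigma$ and $c,d>0$,
\begin{equation}\label{Lenglart}
P(\|N\|_\sigma\ge c)\le d/c^2+P(\langle N\rangle(\sigma)\ge d).
\end{equation}
Thus $\langle N^n\rangle(\sigma^n)=O_P(c_n^2)$ implies
$\|N^n\|_{\sigma^n}=O_P(c_n)$, and likewise with $o_P$. The second is the
martingale functional central limit theorem (FCLT) \cite[Theorem~8.1]{PTW}: if
the jumps of $N^n$ are bounded by constants tending to $0$, and
$\langle N^n\rangle$ is continuous with $\langle N^n\rangle(t)\Ra ct$ for every
$t$, then $N^n\Ra\sqrt c\,B$ in $D$.

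\subsection{Organization}

Section~\ref{secModel} describes the model and Section~\ref{secMain} states the
theorems. Section~\ref{secRep} derives the workload identity. The theorems are
proved in Section~\ref{secProofs}, from supporting results that are established
in Sections~\ref{secSupport} and~\ref{secStatProofs}.

\section{The Model}\label{secModel}

System $n$ has $n$ agents and an unlimited first-in-first-out (FIFO) queue, and
no agent idles while a customer waits. Arrivals follow a Poisson process $A$ of
rate $\lm=\lm^n$, where
\begin{equation}\label{SquareRoot}
\beta^n:=(n-\lm^n)/\sqrt n\to\beta\in\RR .
\end{equation}
The service requirements are i.i.d.\ exponential with mean $1$ and are
independent of $A$. A customer with requirement $S$ abandons if his service has
not begun within $S/\theta$ time units of his arrival, where $\theta>0$ is
fixed. We usually omit the superscript $n$ from unscaled quantities.

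The service of a customer who has waited $w$ is split into \emph{phase 1}, of
length $\theta w$, and \emph{phase 2}, of length $S-\theta w$. Equivalently,
each customer carries a clock that runs at rate $\theta$ in the queue, is
paused in phase 1, and runs at rate $1$ in phase 2. He leaves when the clock
reaches $S$.

Let $X(t)$ be the number of customers in the system, and put
\[
Y:=X-n,\qquad Q:=Y^+,\qquad I:=Y^-,\qquad Z:=n-I .
\]
The last three processes count waiting customers, idle agents and busy agents.
Let $Z_1(t)$ be the number of customers in phase 1, let $r_j(t)$ be their
remaining phase-1 times, and let $\ell_i(t)$ be the elapsed waiting times of
the customers in the queue. Define
\[
G(t):=\sum_{j=1}^{Z_1(t)}r_j(t),\qquad H(t):=\sum_{i=1}^{Q(t)}\ell_i(t),
\qquad L(t):=G(t)+H(t).
\]

The \emph{state} of the system is $(X,(\ell_i),(r_j))$. The initial state may
have any distribution. Given that state, the amounts left on the clocks of the
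initial customers are i.i.d.\ unit-mean exponentials, independent of the later
arrivals and their requirements. We use the filtration generated by the initial
state, the arrival times, and the times and identities of the departures. The
clock rates are adapted to it. By the memoryless property, the state is
therefore Markov, each waiting customer abandons with intensity $\theta$, each
customer in phase 2 departs with intensity $1$, and nobody departs in phase 1.

\subsection{Preliminary: Stationarity}\label{secStab}

An arriving customer stays for at most $(1+1/\theta)S$ time units. Hence, once
the initial customers have left, the system is empty whenever the $M/M/\infty$
queue with these holding times is empty. The state therefore regenerates each
time the system empties, and the cycle length has a finite mean. The cycle
length also has a density, since a cycle begins with an independent exponential
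idle period. By regenerative theory \cite[Chapter~VI]{Asmussen}, the state has a
unique stationary distribution, which is also its limiting distribution, and
stationary means equal long-run time averages. We write $X(\infty)$,
$L(\infty)$, etc., for the stationary variables. While present, a customer
contributes at most $1+(1+1/\theta)S$ to $X+L$, so that
$E[X(\infty)+L(\infty)]<\infty$.

\section{Main Results}\label{secMain}

Condition \eqref{SquareRoot} is in force throughout, and all limits are taken
as $n\to\infty$.

\subsection{Limit Theorems Under Diffusion Scaling}

Let $\wh X^n:=n^{-1/2}(X^n-n)$, and consider the initial condition
\begin{equation}\tag{Ia}\label{Ia}
\big(\wh X^n(0),\,n^{-1/2}L^n(0)\big)\Ra(X_0,0)\quad\text{in }\RR^2 .
\end{equation}

\begin{theorem}[Diffusion limit]\label{ThFCLT}
If $\beta\in\RR$ and \eqref{Ia} holds, then $\wh X^n\Ra\wh X_C$ in $D$.
\end{theorem}

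\begin{theorem}\label{ThStat}
{\rm(i)} If $\beta>0$, then $\wh X^n(\infty)\Ra\wh X_C(\infty)$.

{\rm(ii)} If $\beta\le0$, then $P(\wh X^n(\infty)>c)\to1$ for every $c>0$.
\end{theorem}

\subsection{Limit Theorems Under the LOF Scaling}

Let $\wt X^n(t):=n^{-3/4}(X^n(n^{1/4}t)-n)$, and consider the initial condition
\begin{equation}\tag{Ib}\label{Ib}
\big(\wt X^n(0),\,n^{-3/4}L^n(0)\big)\Ra(X_0,0)\quad\text{in }\RR^2,
\qquad X_0\ge0\ \text{w.p.1}.
\end{equation}
For $\beta\le0$, let $x^*:=\sqrt{-2\beta}/\theta$. The equation
\begin{equation}\label{ODE}
\dot x=-\beta-\frac{\theta^2}{2}x^2
\end{equation}
has a unique solution from each $x_0\ge0$, namely
\[
x(t)=x^*\,\frac{x_0+x^*\tanh(\theta^2x^*t/2)}{x^*+x_0\tanh(\theta^2x^*t/2)}
\quad(\beta<0),\qquad
x(t)=\frac{2x_0}{2+\theta^2x_0t}\quad(\beta=0).
\]
This solution is nonnegative, depends continuously on $x_0$, and tends to $x^*$
as $t\to\infty$.

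\begin{theorem}[LOF limit]\label{ThLOF}
If $\beta\le0$ and \eqref{Ib} holds, then $\wt X^n\Ra x_F$ in $D$, where $x_F$
solves \eqref{ODE} with $x_F(0)=X_0$.
\end{theorem}

\begin{theorem}\label{ThStatF}
If $\beta\le0$, then $\wt X^n(\infty):=n^{-3/4}(X^n(\infty)-n)\Ra x^*$.
\end{theorem}

Theorems~\ref{ThFCLT} and~\ref{ThLOF} are Theorems $2^*$ and $4^*$ of
\cite{YP}. They contain Theorems 2 and 4 of that paper, in which $L^n(0)=0$.
Theorem~\ref{ThStatF} is Theorem 5 of \cite{YP}. Theorem~\ref{ThStat} contains
Theorem 3 and Proposition 3.1 of \cite{YP}, without the restriction $\theta<1$
that the latter imposes when $\beta=0$.

\section{Sample-Path Representation}\label{secRep}

Departures, whether by service completion or by abandonment, have total
intensity $Z-Z_1+\theta Q$. Hence
\begin{equation}\label{Xeq}
X(t)=X(0)+\lm t-\int_0^t(Z-Z_1+\theta Q)\,ds+M(t),
\end{equation}
where $M$ is the compensated arrival process minus the compensated departure
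process. It is a locally square-integrable martingale with jumps $\pm1$ and
\begin{equation}\label{Mbracket}
\langle M\rangle(t)=\lm t+\int_0^t(Z-Z_1+\theta Q)\,ds .
\end{equation}

Give each customer a \emph{credit}, equal to $\theta\ell_i$ in the queue, to
$r_j$ in phase 1, and to $0$ otherwise. The total credit is
\[
K:=G+\theta H ,
\]
and $X+K$ is the conditional expected remaining service requirement of the
customers present. A credit starts at $0$ on arrival and grows at rate $\theta$
in the queue. It does not jump when service begins, and it decreases at rate
$1$ in phase 1. It jumps only when its owner abandons. So, if $J(t)$ is the sum
of the waiting times of the customers who abandon during $(0,t]$, then
\begin{equation}\label{Keq}
K(t)=K(0)+\int_0^t(\theta Q-Z_1)\,ds-\theta J(t).
\end{equation}
When \eqref{Xeq} and \eqref{Keq} are added, both $Z_1$ and $\theta Q$ cancel:
\begin{equation}\label{Balance}
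Y(t)+K(t)=Y(0)+K(0)-\beta^n\sqrt n\,t+\int_0^tI\,ds-\theta J(t)+M(t).
\end{equation}

We rewrite this identity as an equation for $Y$. Let
\begin{equation}\label{Edef}
b_n(y):=y^--\frac{\theta^2}{2n}(y^+)^2,\qquad
\Err(t):=K(0)-K(t)-\theta J(t)+\frac{\theta^2}{2n}\int_0^tQ^2\,ds .
\end{equation}
Then $b_n$ is nonincreasing, $b_n(0)=0$, and
\begin{equation}\label{Yeq}
Y(t)=Y(0)-\beta^n\sqrt n\,t+M(t)+\Err(t)+\int_0^tb_n(Y(s))\,ds .
\end{equation}

\section{Proofs of Main Results}\label{secProofs}

The process limits follow from \eqref{Yeq} and the next two results, which are
proved in Section~\ref{secSupport}.

\begin{lemma}\label{LemMono}
Let $b:\RR\to\RR$ be continuous and nonincreasing. If $x,y,f,g\in D$ satisfy
$x=f+\int_0^\cdot b(x(s))\,ds$ and $y=g+\int_0^\cdot b(y(s))\,ds$ on $[0,T]$,
then $\|x-y\|_T\le2\|f-g\|_T$.
\end{lemma}

\begin{prop}\label{PropMain}
Let $(a,\tau)$ be either $(n^{1/2},1)$ or $(n^{3/4},n^{1/4})$. If
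$Y(0)=O_P(a)$ and $L(0)=o_P(a)$, then for every $T>0$,
\[
\|Y\|_{\tau T}=O_P(a),\qquad \|M\|_{\tau T}=O_P(\sqrt{n\tau}),\qquad
\|\Err\|_{\tau T}=o_P(a).
\]
\end{prop}

\subsection{Proof of Theorem \ref{ThFCLT}}

Apply Proposition~\ref{PropMain} with $(a,\tau)=(n^{1/2},1)$. Then $Q$ and $I$
are $O_P(\sqrt n)$, so that $n^{-1}\int_0^\cdot Q^2\,ds=O_P(1)$. Dividing
\eqref{Yeq} by $\sqrt n$ gives
\begin{equation}\label{Xhat}
\wh X^n=f^n+\int_0^\cdot\wh X^n(s)^-\,ds,\qquad
f^n=\wh X^n(0)-\beta^n\eta+n^{-1/2}M+o_P(1).
\end{equation}
By \eqref{Keq}, $\int_0^tZ_1\,ds\le K(0)+\theta\int_0^tQ\,ds=O_P(\sqrt n)$. Thus
\eqref{Mbracket} gives $n^{-1}\langle M\rangle(t)\Ra2t$, and the martingale
FCLT gives $n^{-1/2}M\Ra\sqrt2B$. The FCLT applies equally after conditioning
on $\{\wh X^n(0)\in\Gamma\}$, for any continuity set $\Gamma$ of $X_0$ with
$P(X_0\in\Gamma)>0$. Hence the convergence is joint with $\wh X^n(0)\Ra X_0$,
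and $B$ is independent of $X_0$. It follows that
$f^n\Ra X_0-\beta\eta+\sqrt2B$.

Since $x\mapsto x^-$ is Lipschitz, the equation
$x=f+\int_0^\cdot x(s)^-\,ds$ has a unique solution for each $f\in D$. By
Lemma~\ref{LemMono}, the solution is continuous in $f$ under locally uniform
convergence. The limit of $f^n$ has continuous paths, so the continuous-mapping
theorem and \eqref{HWdiff} give $\wh X^n\Ra\wh X_C$. \qed

\subsection{Proof of Theorem \ref{ThLOF}}

Apply Proposition~\ref{PropMain} with $(a,\tau)=(n^{3/4},n^{1/4})$, noting that
$\sqrt{n\tau}=n^{5/8}=o(a)$. In the LOF scaling, \eqref{Yeq} reads
\begin{equation}\label{Xtilde}
\wt X^n=\wt X^n(0)-\beta^n\eta+o_P(1)+\int_0^\cdot\wt b_n(\wt X^n(s))\,ds,
\qquad \wt b_n(x):=n^{1/4}x^--\frac{\theta^2}{2}(x^+)^2 .
\end{equation}
Let $y^n$ solve \eqref{ODE} with $y^n(0)=\wt X^n(0)^+$, so that $y^n\Ra x_F$.
Because $y^n\ge0$, it also satisfies
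\begin{equation}\label{yn}
y^n=\wt X^n(0)^+-\beta\eta+\int_0^\cdot\wt b_n(y^n(s))\,ds .
\end{equation}
The function $\wt b_n$ is nonincreasing, so Lemma~\ref{LemMono} gives
\[
\|\wt X^n-y^n\|_T\le2\wt X^n(0)^-+2|\beta^n-\beta|T+o_P(1)\Ra0
\]
for every $T$. Hence $\wt X^n\Ra x_F$. \qed

\medskip
For later use, subtract \eqref{yn} from \eqref{Xtilde} at time $1$. Every term
other than the one involving $(\wt X^n)^-$ tends to $0$, so that, under the
hypotheses of Theorem~\ref{ThLOF},
\begin{equation}\label{NoIdle}
n^{-1/4}\int_0^{n^{1/4}}\frac{I(s)}{\sqrt n}\,ds
=n^{1/4}\int_0^1\wt X^n(s)^-\,ds\Ra0 .
\end{equation}

\subsection{Proofs of Main Results for the Stationary Distributions}

In this subsection each system starts from its stationary distribution, and we
omit the time argument inside expectations. The following estimates are proved
in Section~\ref{secStatProofs}.

\begin{prop}\label{PropStat}
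In steady state,

{\rm(a)} $\theta^2E[H]=E[I]-\beta^n\sqrt n$;

{\rm(b)} $E[I^2]=O(n)$;

{\rm(c)} $E[L]\le(1+\theta^2)E[H]$ and $E[Q]\le2\sqrt{\lm E[H]}$;

{\rm(d)} if $\beta>0$, then $E[H]=O(1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ThStatF}]
By (a)--(c), $E[I]$ and $E[L]$ are $O(\sqrt n)$, and $E[Q]=O(n^{3/4})$. So
every subsequence has a further subsequence along which \eqref{Ib} holds for
some $X_0\ge0$. By Theorem~\ref{ThLOF} and stationarity, $x_F(t)$ has the law
of $X_0$ for every $t$. Since $x_F(t)\to x^*$ w.p.1 as $t\to\infty$, we have
$X_0=x^*$ w.p.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThStat}]
Let $\beta>0$. By (b)--(d), $E[L]=O(1)$ and $E[Q+I]=O(\sqrt n)$. So every
subsequence has a further subsequence along which \eqref{Ia} holds. By
Theorem~\ref{ThFCLT}, the law of $X_0$ is stationary for \eqref{HWdiff}, and it
is therefore the law of $\wh X_C(\infty)$.

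For $\beta<0$, the claim follows from Theorem~\ref{ThStatF}, because $x^*>0$.

Let $\beta=0$. The preceding proof shows that \eqref{Ib} holds with $X_0=0$, so
\eqref{NoIdle} applies. Its left-hand side has mean $E[I]/\sqrt n$ and, by (b),
a bounded second moment. Hence $E[I]=o(\sqrt n)$, and (a) and (c) give
$E[L]=o(\sqrt n)$. Suppose that $P(\wh X^n(0)\le c)\not\to0$ for some $c>0$.
Then, along a subsequence, the events $\{-1\le\wh X^n(0)\le c\}$ have
probability at least some $p>0$. Conditionally on these events, \eqref{Ia}
holds along a further subsequence. Theorem~\ref{ThFCLT} and Fatou's lemma give
\[
\liminf n^{-1/2}E[I(1)]\ge p\,E\big[\wh X_C(1)^-\big]
\]
along that subsequence. The right-hand side is positive, since by Girsanov's
theorem the law of $\wh X_C(1)$ is equivalent to Lebesgue measure. This
contradicts $E[I]=o(\sqrt n)$.
\end{proof}

\section{Proofs of Supporting Results for Process Limits}\label{secSupport}

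\subsection{Proof of Lemma \ref{LemMono}}

Let $c:=\|f-g\|_T$ and $h:=\int_0^\cdot[b(x(s))-b(y(s))]\,ds$, so that
$x-y=h+f-g$. On any interval on which $h>c$ we have $x>y$, so $h$ is
nonincreasing there. As $h$ is continuous and $h(0)=0$, it never exceeds $c$.
By symmetry $h\ge-c$, and so $\|x-y\|_T\le2c$. \qed

\subsection{Proof of Proposition \ref{PropMain}}

We stop the system when the queue becomes much larger than $a$, bound $\Err$ up
to that time, and then use Lemma~\ref{LemMono} to show that the stopping is
unlikely to occur. Choose $\delta$ as in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|cccc}
a&\tau&\delta&n\delta&n\delta^2&\sqrt{n\tau}&\tau\delta\sqrt{n\tau}\\ \hline
n^{1/2}&1&n^{-1/3}&n^{2/3}&n^{1/3}&n^{1/2}&n^{1/6}\\
n^{3/4}&n^{1/4}&n^{-1/5}&n^{4/5}&n^{3/5}&n^{5/8}&n^{27/40}
\end{array}
\]
In both cases $\sqrt n\,\tau=a$ and
\begin{equation}\label{Orders}
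n\delta^2\le\sqrt{n\tau}\le a=o(n\delta),\qquad n\delta^2=o(a),\qquad
\tau\delta\sqrt{n\tau}=o(a).
\end{equation}

Let $A'$ count the arrivals whose patience exceeds $\delta$. It is a Poisson
process of rate $\lm e^{-\theta\delta}$. Put
\[
\ep:=\max_{\Pi\in\{A,A'\}}\ \sup_{\substack{0\le s\le t\le\tau T\\ t-s\le\delta}}
\big|\Pi(t)-\Pi(s)-n(t-s)\big| .
\]
The rates of $A$ and $A'$ are $n+O(\sqrt n+n\delta)$, and by \eqref{Lenglart}
both compensated processes are $O_P(\sqrt{n\tau})$ uniformly on $[0,\tau T]$.
Hence $\ep=O_P(\sqrt{n\tau}+n\delta^2)=O_P(\sqrt{n\tau})$. Define
\[
\sigma:=\tau T\wedge\inf\{t\ge0:Q(t)\ge n\delta/2\},\qquad
\Omega_n:=\{Q(0)<n\delta/2,\ \ep<n\delta/2\}.
\]
By \eqref{Orders}, $P(\Omega_n)\to1$. All pathwise bounds below are on
$\Omega_n$, for $n$ so large that $n\delta\ge2$. In particular,
\[
Q(t)<n\delta/2+1\le n\delta,\qquad t\le\sigma .
\]

\medskip
\noindent{\bf Step 1: Waiting times.}
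Let $u_i(t):=\ell_i(t)\wedge t$ be the part of a customer's wait that has
accrued since time $0$, and let $U(t):=\sum_{i\le Q(t)}u_i(t)$. Fix
$t\le\sigma$, and consider a waiting customer with accrued wait $u$ and with
$k$ customers behind him. Every arrival counted by $A'$ in
$(t-(u\wedge\delta),t]$ is still behind him: it cannot have abandoned, and
under FIFO it cannot have entered service. Therefore
\[
n(u\wedge\delta)-\ep\le k\le Q(t)-1<n\delta/2 .
\]
As $\ep<n\delta/2$, this forces $u<\delta$. Thus
\begin{equation}\label{ShortWaits}
\text{no customer spends more than $\delta$ time units in the queue during
$[0,\sigma]$.}
\end{equation}
If also $t\ge\delta$, then $u<t$, so our customer arrived at time $t-u>0$.
Everyone behind him arrived later, so $k\le A(t)-A(t-u)\le nu+\ep$. Together
with the lower bound, this gives $|nu-k|\le\ep$. Summing over
$k=0,\dots,Q(t)-1$,
\[
\Big|U(t)-\frac{Q(t)^2}{2n}\Big|\le\frac{Q(t)(\ep+1)}{n}\le\delta(\ep+1),
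\qquad \delta\le t\le\sigma .
\]
For $t\le\delta\wedge\sigma$, both $U(t)$ and $Q(t)^2/(2n)$ lie in
$[0,n\delta^2]$. Hence, by \eqref{Orders},
\begin{equation}\label{Uapprox}
\int_0^\sigma\Big|U-\frac{Q^2}{2n}\Big|\,ds\le n\delta^3+\tau T\delta(\ep+1)
=o_P(a).
\end{equation}

\medskip
\noindent{\bf Step 2: The credit.}
Credit grows only in the queue. By \eqref{ShortWaits}, the initial customers
hold at most $K(0)+\theta\delta Q(0)$ in total at any time $t\le\sigma$. Any
other customer holds at most $\theta\delta$, and he holds none unless he
arrived within the last $(1+\theta)\delta$ time units. There are at most
$(2+\theta)(n\delta+\ep)$ such arrivals. Since $Q(0)$ and $\ep$ are at most
$n\delta$, and $K(0)\le(1+\theta)L(0)$,
\begin{equation}\label{Kbound}
\|K\|_\sigma\le(1+\theta)L(0)+\theta(5+2\theta)\,n\delta^2=o_P(a).
\end{equation}

\medskip
\noindent{\bf Step 3: Abandonment.}
Define $\bar J$ like $J$, but counting only the waiting accrued since time $0$.
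Then $0\le J-\bar J\le H(0)\le L(0)$. Each waiting customer abandons with
intensity $\theta$, and his abandonment adds $u_i$ to $\bar J$. So
\[
N(t):=\bar J(t)-\theta\int_0^tU\,ds
\]
is a locally square-integrable martingale, with
$\langle N\rangle(t)=\theta\int_0^t\sum_iu_i(s)^2\,ds$. On $\Omega_n$,
\eqref{ShortWaits} and \eqref{Orders} give
$\langle N\rangle(\sigma)\le\theta\tau T\,n\delta^3=o(a^2)$. Hence
$\|N\|_\sigma=o_P(a)$, by \eqref{Lenglart}. Now \eqref{Edef} can be written as
\[
\Err=K(0)-K-\theta(J-\bar J)-\theta N
-\theta^2\int_0^\cdot\Big(U-\frac{Q^2}{2n}\Big)ds ,
\]
so \eqref{Uapprox} and \eqref{Kbound} yield $\|\Err\|_\sigma=o_P(a)$.

\medskip
\noindent{\bf Step 4: Removing the stopping.}
By \eqref{Mbracket},
$\langle M\rangle(\sigma)\le(\lm+n+\theta n\delta)\tau T=O(n\tau)$, so that
$\|M\|_\sigma=O_P(\sqrt{n\tau})$. Apply Lemma~\ref{LemMono} to \eqref{Yeq} on
$[0,\sigma]$, with $y=g=0$:
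\[
\|Y\|_\sigma\le2\big(|Y(0)|+|\beta^n|aT+\|M\|_\sigma+\|\Err\|_\sigma\big)
=O_P(a).
\]
If $\sigma<\tau T$, then $Y(\sigma)\ge n\delta/2$. Since $a=o(n\delta)$, we
conclude that $P(\sigma=\tau T)\to1$. The bounds on $Y$, $M$ and $\Err$
therefore hold on $[0,\tau T]$. \qed

\section{Remaining Proofs Regarding the Stationary Limits}\label{secStatProofs}

We prove the four assertions of Proposition~\ref{PropStat}.

\begin{proof}[Proof of Assertion (a)]
Take expectations in \eqref{Balance} at $t=1$, for the stationary system. By
Section~\ref{secStab}, $E[X+K]$ is finite, and so is
$E[\langle M\rangle(1)]$. Hence $E[M(1)]=0$. Each waiting customer abandons
with intensity $\theta$, so $E[J(1)]=\theta E[H]$. We obtain
$0=-\beta^n\sqrt n+E[I]-\theta^2E[H]$.
\end{proof}

\begin{proof}[Proof of Assertion (b)]
For $0\le k<n$, the process $I$ moves from $k+1$ to $k$ with intensity $\lm$,
and from $k$ to $k+1$ with intensity at most $n-k$. In steady state the two
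transitions are equally frequent, so $\lm P(I=k+1)\le(n-k)P(I=k)$. Multiplying
by $k+1$ and summing gives $\lm E[I]\le E[(I+1)(n-I)]$. Thus
\[
E[I^2]\le(n-\lm)E[I]+n\le|\beta^n|\sqrt{nE[I^2]}+n ,
\]
which implies that $E[I^2]=O(n)$.
\end{proof}

\begin{proof}[Proof of Assertion (c)]
A customer who waits $w$ contributes $w^2/2$ to $\int H\,ds$, and at most
$(\theta w)^2/2$ to $\int G\,ds$. Summing over a regeneration cycle gives
$E[G]\le\theta^2E[H]$, which is the first bound. Next, fix $u>0$. At most
$H(u)/u$ of the customers in the queue at time $u$ have waited $u$ or longer,
and the others arrived during $(0,u]$. Hence $E[Q]\le E[H]/u+\lm u$. Minimizing
over $u$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Assertion (d)]
Take $n$ so large that $\lm<n$. Feed the same arrivals and service requirements
to our system and to an Erlang-C system, both initially empty. In each system,
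let $v_1\le\dots\le v_n$ be the times that the agents need to finish with all
customers who have arrived so far \cite{KW}. Between arrivals, the coordinates
decrease at unit rate until they reach $0$. An arrival to the Erlang-C system
adds $S$ to $v_1$, and the coordinates are then reordered. In our system the
amount added is $S\,1\{S>\theta v_1\}\le S$. These operations preserve the
coordinatewise order, so no customer waits longer in our system than in the
Erlang-C system. The stationary Erlang-C wait $W$ satisfies
$P(W>t)\le e^{-(n-\lm)t}$. A customer who waits $w$ contributes $w^2/2$ to
$\int H\,ds$, so taking long-run averages gives
\[
E[H]\le\frac{\lm E[W^2]}{2}\le\frac{\lm}{(n-\lm)^2}
=\frac{\lm}{n(\beta^n)^2}=O(1).\qedhere
\]
\end{proof}

\end{document}
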